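\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short proof of Sun's congruences for sums of Ap\'ery polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11A07, 11B65; Secondary 05A10, 11B68}

\begin{abstract}
Let $A_n(x)=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2x^k$. A theorem of Z.-W. Sun asserts, among other things, that
\[
\sum_{k=0}^{p-1}(-1)^kA_k(x)\equiv\sum_{k=0}^{p-1}\frac{\binom{2k}k^3}{16^k}x^k\pmod{p^2}
\]
for odd primes $p$, and that
\[
\sum_{k=0}^{p-1}(2k+1)A_k(1)\equiv p+\frac76p^4B_{p-3}\pmod{p^5}
\]
for primes $p>3$. We give a short, self-contained proof of the whole theorem. In both cases we discard the square of a $p$-adically small difference, and what remains is a binomial convolution or an ordinary harmonic sum. Neither Zeilberger's algorithm nor multiple harmonic sums are needed. C. Wang's refinement of the second congruence modulo $p^6$ follows in a few more lines.
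\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's proof \cite{Ap} that $\zeta(3)$ is irrational rests on the values $A_n=A_n(1)$ of the polynomials
\[
A_n(x)=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2x^k=\sum_{k=0}^n\binom{2k}k^2\binom{n+k}{2k}^2x^k .\tag{1.1}
\]
Z.-W. Sun \cite{Su} named them Ap\'ery polynomials, and studied their sums together with those of
\[
W_n(x)=\sum_{k=0}^{\lfloor n/2\rfloor}\binom{2k}k^2\binom n{2k}^2x^k .\tag{1.2}
\]

We write $(\frac{\cdot}p)$ for the Legendre symbol, and put $H_n^{(r)}=\sum_{j=1}^nj^{-r}$ and $H_n=H_n^{(1)}$. The Bernoulli numbers $B_n$ and the Euler numbers $E_n$ are the coefficients of $t^n/n!$ in $t/(e^t-1)$ and $2/(e^t+e^{-t})$, respectively. Congruences between polynomials are meant coefficientwise.

Our purpose is to give a simple proof of the main result of \cite{Su}.

\begin{theorem}[{Z.-W. Sun \cite[Theorem 1.1]{Su}}]
{\rm(i)} For every odd prime $p$,
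\[
\sum_{k=0}^{p-1}(-1)^kA_k(x)\equiv\sum_{k=0}^{p-1}(-1)^kW_k(-x)\equiv\sum_{k=0}^{p-1}\frac{\binom{2k}k^3}{16^k}x^k\pmod{p^2}\tag{1.3}
\]
and
\[
\sum_{k=0}^{p-1}A_k(x)\equiv\sum_{k=0}^{p-1}W_k(x)\pmod{p^2}.\tag{1.4}
\]
When $x$ is a $p$-adic integer not divisible by $p$, moreover,
\[
\sum_{k=0}^{p-1}A_k(x)\equiv\Big(\frac xp\Big)\sum_{k=0}^{p-1}\frac{\binom{4k}{k,k,k,k}}{(256x)^k}\pmod p.\tag{1.5}
\]

{\rm(ii)} For every integer $n\ge1$,
\[
\frac1n\sum_{k=0}^{n-1}(2k+1)A_k(x)=\sum_{k=0}^{n-1}\binom{n-1}k\binom{n+k}k\binom{n+k}{2k+1}\binom{2k}kx^k.\tag{1.6}
\]
For every prime $p>3$,
\begin{align}
\sum_{k=0}^{p-1}(2k+1)A_k&\equiv p+\frac76p^4B_{p-3}\pmod{p^5},\tag{1.7}\\
\sum_{k=0}^{p-1}(2k+1)A_k(-1)&\equiv\Big(\frac{-1}p\Big)p-p^3E_{p-3}\pmod{p^4}.\tag{1.8}
\end{align}

{\rm(iii)} For every prime $p$, every integer $m\ge1$ and $\ve=\pm1$,
\[
\sum_{k=0}^{p-1}(2k+1)\ve^kA_k^m\equiv0\pmod p.
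\]
\end{theorem}

\begin{remark}
(i) The proof in \cite{Su} has two laborious steps. Part (i) is derived from Theorem 1.2 below, which is proved by two inductions along recurrences found with Zeilberger's algorithm. Congruence (1.7) requires the double harmonic sum $\sum_{k=0}^{(p-3)/2}H_k^{(2)}/(2k+1)$ modulo $p$, whose evaluation depends on two further double sums taken from \cite{ST} and \cite{P1}.

(ii) Guo and Zeng \cite[Theorem 1.3]{GZ} reduced $\sum_{k=0}^{p-1}A_k(x)$ to a single sum modulo $p^2$ by the Pfaff--Saalsch\"utz identity and a partial fraction expansion. Z.-H. Sun \cite[Section 3]{S3} treated the case of odd $N$ in (1.10) below by the WZ method. Wang \cite{W} sharpened (1.7) to Theorem 1.3 below, using alternating multiple harmonic sums and convolutions of Bernoulli numbers. Pan \cite{P2} extended part (iii) to composite moduli by means of $q$-congruences.
\end{remark}

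We replace both laborious steps by the expansion of $(a-b)^2$. For part (i), the numbers $c_m=\binom{m+k}{2k}$ with $2k<p$ satisfy $c_m\equiv c_{p-1-m}\pmod p$. Expanding $(c_m-c_{p-1-m})^2$ turns $\sum_m(\pm1)^mc_m^2$ modulo $p^2$ into a convolution, which is read off from the binomial series. For (1.7), we must sum $u_k^2/(2k+1)$ for certain integers $u_k\equiv1\pmod{p^2}$. Expanding $(u_k-1)^2$ replaces $u_k^2$ by $2u_k-1$, and the sum of $u_k/(2k+1)$ is exactly $1/p$. Squaring a congruence is a familiar device, but to our knowledge these two applications are new. The steps that we share with earlier work are credited in Remarks 2.1--2.3.

The same two observations give quick proofs of the following known results. Neither is used in our proof of Theorem 1.1.

\begin{theorem}[{Z.-W. Sun \cite[Theorem 1.2]{Su}}]
Suppose that $p$ is an odd prime, $N\in\{0,\dots,p-1\}$, and $x$ is a $p$-adic integer congruent to $N$ modulo $p$. Then
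\[
\sum_{r=0}^{p-1}\binom xr^2\equiv\binom{2x}N\pmod{p^2},\tag{1.9}
\]
and for even $N$ also
\[
\sum_{r=0}^{p-1}(-1)^r\binom xr^2\equiv(-1)^{N/2}\binom x{N/2}\pmod{p^2}.\tag{1.10}
\]
\end{theorem}

\begin{theorem}[{Conjectured in \cite[(4.4)]{Su} and proved in \cite{W}}]
For every prime $p>5$,
\[
\sum_{k=0}^{p-1}(2k+1)A_k\equiv p-\frac72p^2H_{p-1}\pmod{p^6}.\tag{1.11}
\]
\end{theorem}

Section 2 contains the complete proof of Theorem 1.1. Theorems 1.2 and 1.3 are proved in Section 3.

\section{Proof of Theorem 1.1}

For an odd prime $p$ we set $h=(p-1)/2$. The letter $\ve$ stands for $\pm1$, and $[t^N]f(t)$ is the coefficient of $t^N$ in $f(t)$. We freely use the rule $\binom{-1-a}r=(-1)^r\binom{a+r}r$, and the fact that for $0\le r<p$ the residue of $\binom ar$ modulo $p$ depends only on that of the $p$-adic integer $a$.

\begin{lemma}
Let $p$ be an odd prime and let $f(t)=\sum_{m\ge0}c_mt^m$ have $p$-adic integer coefficients. Suppose that $\ve^N=1$ and that $c_m\equiv c_{N-m}\pmod p$ for $0\le m\le N$. Then
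\[
\sum_{m=0}^N\ve^mc_m^2\equiv[t^N]f(t)f(\ve t)\pmod{p^2}.
\]
\end{lemma}

\begin{proof}
The left side minus the right side equals $\frac12\sum_{m=0}^N\ve^m(c_m-c_{N-m})^2$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1(i)]
The coefficient of $x^k$ in $\sum_{m=0}^{p-1}\ve^mA_m(x)$ is $\binom{2k}k^2S_k(\ve)$, where
\[
S_k(\ve)=\sum_{m=0}^{p-1}\ve^m\binom{m+k}{2k}^2=\ve^k\sum_{l=0}^{p-1+k}\ve^l\binom l{2k}^2 .
\]
For $h<k<p$, the prime $p$ divides $\binom{2k}k$, and hence also $\binom{4k}{k,k,k,k}=\binom{4k}{2k}\binom{2k}k^2$. So we need only consider $0\le k\le h$.

If $p\le l<p+k$, then $\binom l{2k}\equiv\binom{l-p}{2k}=0\pmod p$. Modulo $p^2$ we may therefore stop the last sum at $l=p-1$, and $\binom{2k}k^2S_k(\ve)$ then becomes the coefficient of $x^k$ in $\sum_{l=0}^{p-1}\ve^lW_l(\ve x)$. This proves (1.4) and the first congruence in (1.3).

Next, for $0\le m\le p-1$,
\[
\binom{(p-1-m)+k}{2k}\equiv\binom{-1-m+k}{2k}=\binom{m+k}{2k}\pmod p.\tag{2.1}
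\]
Thus Lemma 2.1 applies with $N=p-1$ and
\[
f(t)=\sum_{m\ge0}\binom{m+k}{2k}t^m=\frac{t^k}{(1-t)^{2k+1}},
\]
and it gives
\begin{align}
S_k(-1)&\equiv[t^{p-1}]\frac{(-1)^kt^{2k}}{(1-t^2)^{2k+1}}=(-1)^k\binom{h+k}{2k}\pmod{p^2},\tag{2.2}\\
S_k(1)&\equiv[t^{p-1}]\frac{t^{2k}}{(1-t)^{4k+2}}=\binom{p+2k}{p-1-2k}\pmod{p^2}.\tag{2.3}
\end{align}
The rest of (1.3) follows from (2.2), because
\[
(-1)^k\binom{h+k}{2k}=\frac1{(2k)!}\prod_{j=1}^k\frac{(2j-1)^2-p^2}4\equiv\frac{\binom{2k}k}{16^k}\pmod{p^2}.\tag{2.4}
\]

For (1.5), put $j=h-k$. By (2.3) and $h\equiv-1/2\pmod p$, we have
\begin{gather*}
S_k(1)\equiv\binom{-1-2j}{2j}=\binom{4j}{2j}\pmod p,\\
\frac{\binom{2k}k}{(-4)^k}=\binom{-1/2}k\equiv\binom hk=\binom hj\equiv\frac{\binom{2j}j}{(-4)^j}\pmod p.
\end{gather*}
Hence
\[
\binom{2k}k^2S_k(1)x^k\equiv(16x)^h\,\frac{\binom{4j}{2j}\binom{2j}j^2}{(256x)^j}\pmod p.
\]
As $(16x)^h\equiv(\frac xp)\pmod p$, summing over $0\le j\le h$ gives (1.5).
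\end{proof}

\begin{remark}
The comparison of $A_m$ with $W_m$ is a condensed form of the one in \cite{Su}, and (2.4) is well known (see \cite[Lemma 2.2]{S2}). Congruence (2.3) also recovers the formula of Guo and Zeng \cite[Theorem 1.3]{GZ},
\[
\sum_{k=0}^{p-1}A_k(x)\equiv\sum_{k=0}^h\binom{p+2k}{4k+1}\binom{2k}k^2x^k\pmod{p^2}.
\]
\end{remark}

The Bernoulli and Euler numbers enter part (ii) only through two known congruences for single sums. We include their proofs.

\begin{lemma}
For every prime $p>3$,
\[
H_h^{(2)}\equiv\frac73pB_{p-3}\pmod{p^2}\quad\text{and}\quad
\sum_{j=1}^h\frac{(-1)^j}{j^2}\equiv2(-1)^hE_{p-3}\pmod p.
\]
\end{lemma}

\begin{proof}
The Bernoulli and Euler polynomials satisfy (see \cite[Chapter 23]{AS})
\begin{align*}
B_n(x+1)-B_n(x)&=nx^{n-1},& B_n(1/2)-B_n(0)&=(2^{1-n}-2)B_n,\\
E_n(x+1)+E_n(x)&=2x^n,& E_n(1/2)&=2^{-n}E_n,
\end{align*}
and their coefficients are $p$-adic integers for $n=p-3$. Since $h+1\equiv-h\equiv1/2\pmod p$, Fermat's little theorem and telescoping give, modulo $p$,
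\[
H_h^{(3)}\equiv\sum_{j=0}^hj^{p-4}\equiv\frac{B_{p-3}(1/2)-B_{p-3}(0)}{p-3}\equiv-2B_{p-3}
\]
and
\[
2\sum_{j=1}^h\frac{(-1)^j}{j^2}\equiv\sum_{j=-h}^h(-1)^jj^{p-3}\equiv(-1)^hE_{p-3}(1/2)\equiv4(-1)^hE_{p-3}.
\]
The latter is the second assertion. For the first, partition $\{1,\dots,p-1\}$ once into the pairs $\{j,p-j\}$ and once into the pairs $\{2j,p-2j\}$, where $1\le j\le h$. As $(p-a)^{-2}\equiv a^{-2}+2pa^{-3}\pmod{p^2}$ for $p\nmid a$, we get
\[
2H_h^{(2)}+2pH_h^{(3)}\equiv H_{p-1}^{(2)}\equiv\frac12H_h^{(2)}+\frac p4H_h^{(3)}\pmod{p^2}.
\]
Therefore $H_h^{(2)}\equiv-\frac76pH_h^{(3)}\equiv\frac73pB_{p-3}\pmod{p^2}$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1(ii)]
Put
\[
a_k(m)=\binom mk\binom{m+k}k,\qquad b_k(m)=\frac1{k!^2}\prod_{j=-k}^k(m+j).
\]
Then $b_k(m+1)=(m+k+1)a_k(m)$ and $b_k(m)=(m-k)a_k(m)$. The difference of these two numbers is $(2k+1)a_k(m)$, and the difference of their squares is $(2k+1)(2m+1)a_k(m)^2$. Since $b_k(0)=0$, we obtain
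\[
\sum_{m=0}^{n-1}a_k(m)=\frac{b_k(n)}{2k+1},\qquad
\sum_{m=0}^{n-1}(2m+1)a_k(m)^2=\frac{b_k(n)^2}{2k+1}.\tag{2.5}
\]
The second identity proves (1.6), because $A_m(x)=\sum_ka_k(m)^2x^k$ and
\[
b_k(n)=n\binom{n-1}k\binom{n+k}k=(2k+1)\binom{n+k}{2k+1}\binom{2k}k.
\]

Now let $n=p>3$ be prime. For $0\le k<p$ we have $b_k(p)=(-1)^kp\,u_k$, where
\[
u_k=\prod_{j=1}^k\Big(1-\frac{p^2}{j^2}\Big)\equiv1-p^2H_k^{(2)}\pmod{p^4}.
\]
In this range $2k+1$ is prime to $p$, except that $2h+1=p$. As $H_h^{(2)}\equiv0\pmod p$ by Lemma 2.2, it follows that
\[
\frac{u_k-1}{2k+1}\equiv0\pmod{p^2}\qquad(0\le k<p).\tag{2.6}
\]
Vandermonde's convolution gives
\[
\sum_{k=0}^m(-1)^ka_k(m)=\sum_{k=0}^m\binom m{m-k}\binom{-m-1}k=\binom{-1}m=(-1)^m .
\]
So the two identities in (2.5) yield
\[
p\sum_{k=0}^{p-1}\frac{u_k}{2k+1}=\sum_{m=0}^{p-1}(-1)^m=1\tag{2.7}
\]
and
\[
\sum_{m=0}^{p-1}(2m+1)A_m(x)=p^2\sum_{k=0}^{p-1}\frac{u_k^2\,x^k}{2k+1}.\tag{2.8}
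\]
Take $x=1$ in (2.8) and write $u_k^2=2u_k-1+(u_k-1)^2$. By (2.6) and (2.7),
\[
\sum_{m=0}^{p-1}(2m+1)A_m\equiv2p-p^2\sum_{k=0}^{p-1}\frac1{2k+1}\pmod{p^6}.\tag{2.9}
\]
For $x=-1$, (2.6) and (2.8) give directly
\[
\sum_{m=0}^{p-1}(2m+1)A_m(-1)\equiv p^2\sum_{k=0}^{p-1}\frac{(-1)^k}{2k+1}\pmod{p^4}.\tag{2.10}
\]
Finally, pairing the terms $k=h\pm j$, we find that
\begin{align*}
p^2\sum_{k=0}^{p-1}\frac{\ve^k}{2k+1}
&=\ve^h\bigg(p+\sum_{j=1}^h\frac{2p^3\ve^j}{p^2-4j^2}\bigg)\\
&\equiv\ve^h\bigg(p-\frac{p^3}2\sum_{j=1}^h\frac{\ve^j}{j^2}\bigg)\pmod{p^5}.
\end{align*}
By Lemma 2.2 this is $p-\frac76p^4B_{p-3}$ modulo $p^5$ for $\ve=1$, and $(-1)^hp-p^3E_{p-3}$ modulo $p^4$ for $\ve=-1$. Thus (2.9) and (2.10) become (1.7) and (1.8).
\end{proof}

\begin{remark}
For the first congruence of Lemma 2.2 see \cite[Corollary 5.2]{S1}; the second is equivalent to \cite[Lemma 2.2]{Su}. The identities (2.5) and (2.8), as well as the route to (1.8) through (2.10), occur in \cite{Su}. Telescoping of the kind used for (2.5) appears in \cite[Lemma 2.1]{S3}. The new step is (2.9), which removes all double harmonic sums. Its closest precedent known to us is in Liu and Wang \cite[Section 3]{LW}, who evaluated $\sum_{k=1}^{p-1}u_k/k$ exactly by computer algebra and deduced $\sum_{k=1}^{p-1}H_k^{(2)}/k$ modulo $p^2$.
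\end{remark}

\begin{proof}[Proof of Theorem 1.1(iii)]
For $p=2$ the sum is $1+3\ve\cdot5^m$, which is even. Let $p$ be odd and $0\le r<p$. Only the terms with $k\le h$ in (1.1) contribute to $A_r$ modulo $p$, so (2.1) shows that $A_{p-1-r}\equiv A_r\pmod p$. The substitution $r\mapsto p-1-r$ therefore changes the sign of $(2r+1)\ve^rA_r^m$ modulo $p$. Hence the sum is congruent to its own negative, and so is divisible by $p$.
\end{proof}

\begin{remark}
This argument for part (iii) is the one given in \cite{Su}. Lemma 2.1 shows that the symmetry behind it also accounts for part (i).
\end{remark}

\section{Proofs of Theorems 1.2 and 1.3}

\begin{proof}[Proof of Theorem 1.2]
For $0\le r<p$ we have $\binom xr\equiv\binom Nr\pmod p$. So the terms with $r>N$ vanish modulo $p^2$, and Lemma 2.1 applies to $f(t)=(1+t)^x$. The left sides of (1.9) and (1.10) are thus congruent modulo $p^2$ to $[t^N](1+t)^{2x}$ and $[t^N](1-t^2)^x$, respectively. These coefficients are the right sides.
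\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Since $p-1\nmid4$, we have $H_{p-1}^{(4)}\equiv0\pmod p$, and so
\[
2H_{p-1}^{(3)}=\sum_{j=1}^{p-1}\Big(\frac1{j^3}+\frac1{(p-j)^3}\Big)\equiv-3pH_{p-1}^{(4)}\equiv0\pmod{p^2}.
\]
Consequently,
\begin{align*}
\sum_{j=1}^{p-1}\frac1{j+p}-3H_{p-1}
&=\sum_{j=1}^{p-1}\Big(\frac1{j+p}+\frac1{j-p}-\frac2j\Big)
=\sum_{j=1}^{p-1}\frac{2p^2}{j(j^2-p^2)}\\
&\equiv2p^2H_{p-1}^{(3)}\equiv0\pmod{p^4}.
\end{align*}
It follows that
\[
\sum_{k=0}^{p-1}\frac1{2k+1}-\frac1p=\frac12H_{p-1}+\sum_{j=1}^{p-1}\frac1{j+p}\equiv\frac72H_{p-1}\pmod{p^4}.
\]
Inserting this in (2.9) gives (1.11).
\end{proof}

\begin{thebibliography}{LW}

\bibitem[AS]{AS} M. Abramowitz and I. A. Stegun (eds.), \emph{Handbook of Mathematical Functions}, National Bureau of Standards, Washington, D.C., 1964.

\bibitem[Ap]{Ap} R. Ap\'ery, \emph{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$}, Ast\'erisque \textbf{61} (1979), 11--13.

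\bibitem[GZ]{GZ} V. J. W. Guo and J. Zeng, \emph{Proof of some conjectures of Z.-W. Sun on congruences for Ap\'ery polynomials}, J. Number Theory \textbf{132} (2012), 1731--1740.

\bibitem[LW]{LW} J.-C. Liu and C. Wang, \emph{Supercongruences for the $(p-1)$th Ap\'ery number}, arXiv:1803.11442.

\bibitem[P1]{P1} H. Pan, \emph{On a generalization of Carlitz's congruence}, Int. J. Mod. Math. \textbf{4} (2009), 87--93.

\bibitem[P2]{P2} H. Pan, \emph{On divisibility of sums of Ap\'ery polynomials}, J. Number Theory \textbf{143} (2014), 214--223.

\bibitem[S1]{S1} Z.-H. Sun, \emph{Congruences concerning Bernoulli numbers and Bernoulli polynomials}, Discrete Appl. Math. \textbf{105} (2000), 193--223.

\bibitem[S2]{S2} Z.-H. Sun, \emph{Congruences concerning Legendre polynomials}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1915--1929.

\bibitem[S3]{S3} Z.-H. Sun, \emph{Supercongruences for sums involving $\binom ak^m$}, arXiv:2204.10132.

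\bibitem[Su]{Su} Z.-W. Sun, \emph{On sums of Ap\'ery polynomials and related congruences}, J. Number Theory \textbf{132} (2012), 2673--2699; arXiv:1101.1946.

\bibitem[ST]{ST} Z.-W. Sun and R. Tauraso, \emph{New congruences for central binomial coefficients}, Adv. in Appl. Math. \textbf{45} (2010), 125--148.

\bibitem[W]{W} C. Wang, \emph{Two congruences concerning Ap\'ery numbers}, arXiv:1909.08983.

\end{thebibliography}

\end{document}
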